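\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Smin}{\Sigma_{\min}}
\newcommand{\Smax}{\Sigma_{\max}}

\begin{document}

\title{Noise Correlations in Pauli-Twirled Circuits Beyond the Clifford Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correlations in Gaussian dephasing noise were recently shown to raise the fidelity of Pauli-twirled Clifford circuits, within a weak-noise approximation. For non-Clifford circuits the evidence has been numerical. Here we prove the effect for arbitrary unitary circuits, without that approximation. If the process fidelity under uncorrelated noise exceeds $2/3+150\sigma_*^2$, where $\sigma_*^2$ is the largest variance of a single error angle, then every pattern of spatial and temporal correlations strictly increases it. Under a stronger condition of the same type, perfectly correlated noise is the best case. Both bounds tolerate arbitrary additional Pauli noise, and in this generality the constant $2/3$ is optimal. We extend the lower bound to low fidelities for the quantum Fourier transform and, within the weak-noise approximation, for shallow circuits of any width. Some restriction is necessary: we give a single-qubit circuit with three $T$ gates for which quasistatic noise is worse than white noise.
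\end{abstract}
\maketitle

\section{Introduction}

The noise in a quantum processor often varies slowly and acts on many qubits at once, whereas error budgets usually treat each gate separately. It is therefore useful to know whether neglecting correlations overestimates or underestimates the fidelity of a circuit. Randomized compiling (RC) makes this question more tractable. It converts coherent errors into stochastic Pauli faults \cite{WE,Hashim} and weakens their correlations, although it does not remove them \cite{Winick,Kam}.

Brillant \emph{et al.}\ \cite{Brillant} answered the question for twirled Clifford circuits under Gaussian dephasing. At fixed single-gate error rates, they found that the fidelity is smallest for uncorrelated noise and largest for perfectly correlated noise. Their derivation replaces $\cos2\theta$ by $e^{-2\theta^2}$ for each error angle $\theta$, and it uses the Clifford property to diagonalize all noise channels in one basis. Supported by simulations, they conjectured that correlations also help in non-Clifford circuits. Earlier simulations of a variational algorithm had shown a similar trend \cite{KB}. Other related work treats correlated coherent errors in stabilizer codes \cite{Rajmohan}, or compares a non-Clifford circuit with a Clifford proxy under the same noise \cite{Merkel,Martiel}. To our knowledge, the conjecture has been neither proved nor refuted.

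In this paper, we prove both bounds of Ref.~\cite{Brillant} for arbitrary unitary circuits whose total error is below an explicit constant. The proof makes no approximation, gives a quantitative gain, and does not depend on the width, the depth or the gate set. For small error angles, the lower bound needs only a process fidelity above $2/3$ under \emph{uncorrelated} noise. It can thus be invoked without knowing anything about the correlations.

We also examine what happens below this threshold. The lower bound survives in several families of non-Clifford circuits, including the quantum Fourier transform (QFT) simulated in Ref.~\cite{Brillant}. For general circuits, however, both bounds can fail, so the conjecture is false without a restriction.

Our method counts faults instead of diagonalizing channels. It uses a representation of Poisson events with squared-Gaussian intensity that is familiar from photon counting \cite{Macchi}; moments of such processes are compared with the independent case in Ref.~\cite{BY}. The main external input is the Gaussian product inequality, conjectured in its original form by Frenkel \cite{Frenkel} and recently proved by Ouimet and Greaves \cite{GPI}. The new step is to show that the gain in fault-free runs outweighs the possible loss in runs whose faults cancel.

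Section~\ref{sec:main} states and proves the general bounds. Section~\ref{sec:ext} extends them to low fidelities, Sec.~\ref{sec:counter} gives the counterexamples, and Sec.~\ref{sec:disc} discusses what remains open. The appendix controls the error of the weak-noise approximation.

\section{Main results}
\label{sec:main}

We work with the process fidelity $F$ of the noise-averaged $n$-qubit circuit. The Haar-averaged circuit fidelity of Ref.~\cite{Brillant} equals $(2^nF+1)/(2^n+1)$ \cite{Nielsen}, so the two measures rank noise models identically.

\subsection{General setting: arbitrary twirled circuits with correlated noise}

The ideal circuit $U$ is a sequence of arbitrary unitary layers. A noise location is a choice of one qubit after one layer, and we number the locations $j=1,\dots,N$ in time order. At location $j$ the qubit undergoes the rotation $e^{-i\theta_jZ}$. The angles are jointly Gaussian with zero mean, covariance matrix $\Sigma$ and variances $\sigma_j^2>0$. We write $\E_\Sigma$ for their average and set
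\begin{equation}
\sigma_*=\max_j\sigma_j,\qquad \epsilon=\tr\Sigma .
\end{equation}
The variances are held fixed. The uncorrelated and perfectly correlated cases are
\begin{equation}
(\Smin)_{ij}=\sigma_j^2\delta_{ij},\qquad(\Smax)_{ij}=\sigma_i\sigma_j .
\end{equation}
We measure the distance of $\Sigma$ from them by
\begin{align}
C&=\tr\Sigma^2-\tr\Smin^2=\sum_{i\ne j}\Sigma_{ij}^2,\\
C'&=\tr\Smax^2-\tr\Sigma^2=\sum_{i\ne j}(\sigma_i^2\sigma_j^2-\Sigma_{ij}^2).
\end{align}

Each noise layer is conjugated by an independent, ideal, uniformly random Pauli operator. Standard RC achieves this when the noisy gates are Clifford gates such as CNOTs, whatever ideal gates lie between them.

We also allow \emph{background noise}: a further random pattern of Pauli faults anywhere in the circuit. Its distribution is arbitrary, provided that it is independent of the angles and the twirl. The model of Ref.~\cite{Brillant} has no background noise.

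\subsection{Stochastic averaging}

\subsubsection{Averaging over random Paulis}

For fixed angles, the twirl produces independent $Z$ faults with probabilities $p(\theta_j)$. The approximation of Ref.~\cite{Brillant} replaces $p$ by $\tilde p$, where
\begin{equation}
p(\theta)=\sin^2\theta,\qquad\tilde p(\theta)=\tfrac12\big(1-e^{-2\theta^2}\big).
\end{equation}
We call these the \emph{exact} and \emph{resummed} models, and mark the latter with a tilde.

Let $x\in\{0,1\}^N$ record which faults occur, and let $U_x$ be the resulting circuit. With $\tau=2^{-n}\tr$, its process fidelity is
\begin{equation}
f(x)=|\tau(U^\dagger U_x)|^2,
\end{equation}
averaged over the background noise if there is any. We assume $f(0)>0$. Without background noise, $U^\dagger U_x=P_N^{x_N}\cdots P_1^{x_1}$, where $P_j$ is the $j$th fault propagated back to the input. In general $P_j$ is not a Pauli operator. The fidelity is $F(\Sigma)=\E_\Sigma G$, with
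\begin{equation}
G(\theta)=\sum_xf(x)\prod_jp(\theta_j)^{x_j}[1-p(\theta_j)]^{1-x_j}.
\label{eq:G}
\end{equation}
We define $\tilde G$ and $\tilde F$ in the same way from $\tilde p$.

Apart from $f\ge0$, the general bounds use only one property of the circuit:
\begin{equation}
f(x)+f(x+e_j)\le1 .
\label{eq:bessel}
\end{equation}
Here $e_j$ is the $j$th unit vector, and arguments of $f$ are always read modulo 2. To prove this, fix the background faults and write the two error operators as $AB$ and $AZB$. Their normalized traces are $\tau(BA)$ and $\tau(ZBA)$. In the inner product $\tau(M^\dagger M')$, these are the components of the unit vector $BA$ along the orthonormal vectors $1$ and $Z$. Bessel's inequality gives Eq.~\eqref{eq:bessel}.

\subsubsection{Averaging over uncorrelated noise}

Let $\Phi(c)$ be the fidelity for independent faults with probabilities $(1-c_j)/2$, where $0<c_j\le1$. Independent angles with variances $s_j$ give $c_j=e^{-2s_j}$ in the exact model. In the resummed model they give the larger value $c_j=(1+4s_j)^{-1/2}$.

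Let $a_j$ and $b_j$ be the fidelities conditioned on $x_j=0$ and $x_j=1$. Then
\begin{equation}
\Phi=\frac{a_j+b_j}{2}+c_j\frac{a_j-b_j}{2},\qquad a_j+b_j\le1 .
\label{eq:ab}
\end{equation}
Thus $\Phi-1/2$ is affine in $c_j$ and nonpositive at $c_j=0$. Raising one coordinate at a time, we find
\begin{equation}
\Phi(c)-\tfrac12\le\big[\Phi(c')-\tfrac12\big]\prod_j\frac{c_j}{c_j'}
\quad\text{if all } c_j\le c_j' .
\label{eq:mono}
\end{equation}
We will also need the fraction of the fidelity that is lost when location $j$ is completely dephased,
\begin{equation}
\nu_j(c)=c_j\frac{\partial\ln\Phi}{\partial c_j}
=1-\frac{a_j+b_j}{2\Phi}\ge1-\frac1{2\Phi}.
\label{eq:nu}
\end{equation}

\subsubsection{Averaging over correlated noise}

The number $\tilde p(\theta)$ is the probability that a Poisson variable of mean $\theta^2$ is odd. Hence
\begin{equation}
\tilde G(\theta)=e^{-|\theta|^2}\sum_{m}f(m)\prod_j\frac{\theta_j^{2m_j}}{m_j!},
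\end{equation}
where $m$ runs over vectors of nonnegative integers. Absorbing $e^{-|\theta|^2}$ into the Gaussian weight gives
\begin{equation}
\tilde F(\Sigma)=\Omega(\Sigma)\sum_mf(m)\,\E_K\prod_j\frac{\theta_j^{2m_j}}{m_j!},
\label{eq:tilt}
\end{equation}
where
\begin{equation}
\Omega(\Sigma)=\det(1+2\Sigma)^{-1/2},\qquad K=\frac{\Sigma}{1+2\Sigma}.
\end{equation}
The factor $\Omega$ is the probability that no Poisson event occurs.

Write $k_j=k_j(\Sigma)=K_{jj}$, $|m|=\sum_jm_j$, $k^m=\prod_jk_j^{m_j}$ and $m!=\prod_jm_j!$. The moments in Eq.~\eqref{eq:tilt} satisfy
\begin{equation}
k^m\prod_j(2m_j-1)!!\le\E_K\prod_j\theta_j^{2m_j}\le k^m(2|m|-1)!! .
\end{equation}
The right inequality is H\"older's. The left one is the Gaussian product inequality (Theorem~1 of Ref.~\cite{GPI}): every centered Gaussian vector $X$, possibly degenerate, obeys $\E\prod_j|X_j|^{\alpha_j}\ge\prod_j\E|X_j|^{\alpha_j}$ for all $\alpha_j>0$. Since $f\ge0$, we obtain
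\begin{equation}
\Omega(\Sigma)\,g_-(k(\Sigma))\le\tilde F(\Sigma)\le\Omega(\Sigma)\,g_+(k(\Sigma)),
\label{eq:sandwich}
\end{equation}
with
\begin{align}
g_-(k)&=\sum_mf(m)\frac{k^m}{m!}\prod_j(2m_j-1)!!,\\
g_+(k)&=\sum_mf(m)\frac{k^m}{m!}(2|m|-1)!! .
\end{align}
The first series converges if every $k_j<1/2$, and the second if $\sum_jk_j<1/2$. The left side of Eq.~\eqref{eq:sandwich} is an equality at $\Smin$, and the right side is an equality at $\Smax$.

\subsection{Lower and upper bounds to the circuit fidelity}

Our main result concerns the exact model.

\begin{theorem}
\label{thm:main}
Let $F_c=2/3+150\sigma_*^2$. The following hold for every unitary circuit, every background noise and every covariance matrix $\Sigma$.

(a) If $F(\Smin)\ge F_c$, then
\begin{equation}
F(\Sigma)-F(\Smin)\ge\tfrac23\big[F(\Smin)-F_c\big]\,C .
\label{eq:lower}
\end{equation}

(b) If $\epsilon<1/2$ and $F_*\equiv f(0)(1-2\epsilon)^{3/2}\ge F_c$, then
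\begin{equation}
F(\Smax)-F(\Sigma)\ge\tfrac23\big[F_*-F_c\big]\,C' .
\label{eq:upper}
\end{equation}
\end{theorem}

Because $F(\Smin)\ge f(0)(1-\epsilon)\ge F_*$, the hypothesis of (b) implies that of (a). For example, without background noise, every circuit with $\epsilon\le0.1$ and $\sigma_*^2\le3\times10^{-4}$ obeys $F(\Smin)\le F(\Sigma)\le F(\Smax)$.

We first prove corresponding bounds in the resummed model and then transfer them to the exact one.

\subsubsection{Bounds in the resummed model}

\begin{proposition}
\label{prop:res}
(a) Suppose that $\nu_j(c)\ge\nu\ge0$ for every $j$ and every $c$ with $(1+4\sigma_i^2)^{-1/2}\le c_i\le1$ for all $i$. Then
\begin{equation}
\frac{\tilde F(\Sigma)}{\tilde F(\Smin)}\ge
\left[\frac{\Omega(\Sigma)}{\Omega(\Smin)}\right]^{4\nu-1-4\sigma_*^2}.
\label{eq:reslower}
\end{equation}
(b) If $\epsilon<1/2$, then
\begin{equation}
\frac{\tilde F(\Smax)}{\tilde F(\Sigma)}\ge
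\left[\frac{\Omega(\Smax)}{\Omega(\Sigma)}\right]^{3-2/F_*}.
\label{eq:resupper}
\end{equation}
\end{proposition}

Correlations act in opposite ways on the two factors in Eq.~\eqref{eq:sandwich}: they increase $\Omega$ and decrease $k$. To prove the proposition, we compare these changes.

The spectrum of $\Sigma$ majorizes its diagonal and is majorized by $(\epsilon,0,\dots,0)$ \cite{MOA}. Every convex function $\varphi$ on $[0,\epsilon]$ therefore satisfies
\begin{equation}
\tr\varphi(\Smin)\le\tr\varphi(\Sigma)\le\tr\varphi(\Smax).
\label{eq:maj}
\end{equation}
The choice $\varphi(\lambda)=-\frac12\ln(1+2\lambda)-\lambda^2/(1+2\epsilon)^2$ gives
\begin{equation}
\begin{split}
\ln\frac{\Omega(\Sigma)}{\Omega(\Smin)}&\ge\frac{C}{(1+2\epsilon)^2},\\
\ln\frac{\Omega(\Smax)}{\Omega(\Sigma)}&\ge\frac{C'}{(1+2\epsilon)^2}.
\end{split}
\label{eq:Omega}
\end{equation}
Next, $\lambda/(1+2\lambda)$ is concave and is at least $\lambda/(1+2\epsilon)$ on $[0,\epsilon]$. The spectral decomposition of $\Sigma$ then gives
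\begin{equation}
k_j(\Smax)=\frac{\sigma_j^2}{1+2\epsilon}\le k_j(\Sigma)\le k_j(\Smin).
\label{eq:korder}
\end{equation}
Finally, take $\varphi(\lambda)=\lambda/(1+2\lambda)-\ln(1+2\lambda)$. It is convex because $\varphi''=8\lambda/(1+2\lambda)^3$, and $\tr\varphi(\Sigma)=\sum_jk_j+2\ln\Omega$. If $(A,B)$ denotes either $(\Smin,\Sigma)$ or $(\Sigma,\Smax)$, Eq.~\eqref{eq:maj} becomes
\begin{equation}
\sum_j\big[k_j(A)-k_j(B)\big]\le2\ln\frac{\Omega(B)}{\Omega(A)} .
\label{eq:tradeoff}
\end{equation}

Now let $g$ be a positive function with $0\le\partial_j\ln g\le r$, for all $j$, on the segment from $k(B)$ to $k(A)$. Integrating along this segment and using Eqs.~\eqref{eq:korder} and \eqref{eq:tradeoff}, we get
\begin{equation}
\frac{\Omega(B)\,g(k(B))}{\Omega(A)\,g(k(A))}\ge
\left[\frac{\Omega(B)}{\Omega(A)}\right]^{1-2r}.
\label{eq:r}
\end{equation}
Both $g_\pm$ have nonnegative coefficients, so it remains to find $r$ for each.

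For $g_-$, put $k_j=s_j/(1+2s_j)$ with $0\le s_j\le\sigma_j^2$. The equality case of Eq.~\eqref{eq:sandwich} gives $g_-=\Phi(c)\prod_j(1+2s_j)^{1/2}$, where $c_j=(1+4s_j)^{-1/2}$. Since $ds_j/dk_j=(1+2s_j)^2$,
\begin{equation}
\begin{split}
\partial_j\ln g_-&=1+2s_j-2\nu_j\frac{(1+2s_j)^2}{1+4s_j}\\
&\le1+2\sigma_*^2-2\nu .
\end{split}
\end{equation}
With this value of $r$, Eqs.~\eqref{eq:sandwich} and \eqref{eq:r} prove (a).

For $g_+$, Eq.~\eqref{eq:bessel} gives
\begin{equation}
\begin{split}
\partial_jg_+&=\sum_mf(m+e_j)\frac{k^m}{m!}(2|m|+1)!!\\
&\le\sum_m[1-f(m)]\frac{k^m}{m!}(2|m|+1)!!\\
&\le\Big(1-2\sum_ik_i\Big)^{-3/2}-g_+ .
\end{split}
\end{equation}
On the relevant segment $\sum_ik_i\le\epsilon$ and $g_+\ge f(0)$. We may therefore take $r=1/F_*-1$, which proves (b).

\subsubsection{Bounds in the exact model}

We now prove Theorem~\ref{thm:main}. Let $D=G-\tilde G$. Appendix~\ref{app} shows that
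\begin{align}
|\E_\Sigma D-\E_{\Smin}D|&\le(77+39\epsilon)\,\sigma_*^2\,C,
\label{eq:err1}\\
|\E_{\Smax}D-\E_\Sigma D|&\le(24+300\epsilon)\,\sigma_*^2\,C' .
\label{eq:err2}
\end{align}
These errors are proportional to the same quantities $C$ and $C'$ as the gains in Eq.~\eqref{eq:Omega}. This lets us treat arbitrarily weak correlations.

For part (a), write $F_0=F(\Smin)\ge F_c$. Equation~\eqref{eq:mono} with all $c'_j=1$ gives $1/6\le e^{-2\epsilon}/2$. Hence $\epsilon<0.55$ and $(1+2\epsilon)^2<4.41$. The same equation shows that $\Phi(c)\ge F_0$ for every $c$ in Proposition~\ref{prop:res}(a). In particular $\tilde F(\Smin)\ge F_0$, and Eq.~\eqref{eq:nu} allows $\nu=1-1/(2F_0)$. The exponent in Eq.~\eqref{eq:reslower} is then $3-2/F_0-4\sigma_*^2\ge0$. Using $e^y-1\ge y$ with Eqs.~\eqref{eq:Omega} and \eqref{eq:err1}, we find
\begin{equation}
\begin{split}
F(\Sigma)-F_0&\ge\left[\frac{3F_0-2-4\sigma_*^2}{4.41}-100\sigma_*^2\right]C\\
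&=\frac{3F_0-2-445\sigma_*^2}{4.41}\,C ,
\end{split}
\end{equation}
which implies Eq.~\eqref{eq:lower}.

For part (b), $F_*\ge2/3$ forces $\epsilon<0.12$, so $(1+2\epsilon)^2<1.54$. Also $\tilde F(\Sigma)\ge f(0)\Omega(\Sigma)\ge f(0)e^{-\epsilon}\ge F_*$. Equations~\eqref{eq:resupper}, \eqref{eq:Omega} and \eqref{eq:err2} give
\begin{equation}
F(\Smax)-F(\Sigma)\ge\left[\frac{3F_*-2}{1.54}-60\sigma_*^2\right]C' .
\end{equation}
This implies Eq.~\eqref{eq:upper} and completes the proof.

\subsubsection{The limit of small total error}

Without background noise, $f(0)=1$ and $f(e_j)=0$. Expanding Eq.~\eqref{eq:G} to fourth order in the angles gives a leading gain of $\sum_{i\ne j}\Sigma_{ij}^2[1+f(e_i+e_j)]$, which lies between $C$ and $2C$. In this limit Eq.~\eqref{eq:lower} guarantees $2C/9$. Its dependence on the correlations is thus optimal up to a constant factor.

\section{Extension to low fidelities: shallow and structured circuits}
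\label{sec:ext}

More information about the circuit can replace the fidelity threshold. Throughout this section there is no background noise.

\subsection{Shallow circuits of arbitrary width}

Call two distinct locations neighbors, $i\sim j$, if the supports of $P_i$ and $P_j$ overlap.

\begin{proposition}
\label{prop:shallow}
Suppose that $\sigma_*^2\le1/20$ and $\sum_{i\sim j}\sigma_i^2\le1/5$ for every $j$. Then
\begin{equation}
\frac{\tilde F(\Sigma)}{\tilde F(\Smin)}\ge
\left[\frac{\Omega(\Sigma)}{\Omega(\Smin)}\right]^{2/5-7\sigma_*^2}\ge1 .
\end{equation}
\end{proposition}

For $l\ge1$ layers of arbitrary nearest-neighbor gates on a line, $l(4l+1)\sigma_*^2\le1/5$ suffices. This condition does not involve $n$, so the fidelity may be exponentially small. The noise correlations may span the whole circuit.

The proof uses the tree counting familiar from cluster expansions \cite{KP}. For $c$ as in Proposition~\ref{prop:res}(a), the odds of a fault are $t_i=(1-c_i)/(1+c_i)\le\sigma_i^2$. Different connected components of a fault pattern act on disjoint qubits, so $f$ factorizes over them. It vanishes on a component consisting of one location.

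In the sum defining $b_j$, separate the component $\gamma$ containing $j$. The remaining faults run over a subset of the patterns in the sum defining $a_j$, and all terms are nonnegative. Since $f\le1$,
\begin{equation}
\frac{b_j}{a_j}\le\sum_{\substack{\gamma\ni j\ \text{connected}\\|\gamma|\ge2}}\ \prod_{i\in\gamma\setminus\{j\}}t_i .
\end{equation}
Let $Y_j^{(h)}$ be the total weight of the trees of depth at most $h$ rooted at $j$ in the neighbor graph, where each nonroot vertex $i$ contributes a factor $t_i$. Then $Y_j^{(0)}=1$, and by induction
\begin{equation}
Y_j^{(h+1)}\le\prod_{i\sim j}\big(1+t_iY_i^{(h)}\big)\le e^{1.3/5}<1.3 .
\end{equation}
Every connected set has a spanning tree, and the one-vertex tree has weight 1. Hence $b_j\le0.3a_j$. Since $\Phi\le a_j$, we get $\nu_j=c_j(a_j-b_j)/(2\Phi)\ge0.35(1-2\sigma_*^2)$. Equation~\eqref{eq:reslower} now gives the claim.

\subsection{The quantum Fourier transform}

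Some circuits need no restriction on the noise strength.

\begin{proposition}
\label{prop:qft}
Suppose there are Pauli operators $L_j$ and $R_j$ such that, for all $x$ and up to phases, $U_x=L(x)UR(x)$ with $L(x)=\prod_jL_j^{x_j}$ and $R(x)=\prod_jR_j^{x_j}$. Then every $\Sigma$ satisfies $F(\Sigma)\ge F(\Smin)$ and $\tilde F(\Smin)\le\tilde F(\Sigma)\le\tilde F(\Smax)$.
\end{proposition}

The hypothesis holds for Clifford circuits, and for an arbitrary ideal unitary placed between two noisy Clifford circuits. It also holds for the standard QFT circuit. Apart from its final swaps, that circuit consists of diagonal gates and one Hadamard gate per qubit. A $Z$ fault before the Hadamard on its qubit commutes to the input, and a later one commutes to the output. The controlled phases may be compiled into noisy CNOTs and diagonal gates, because a $Z$ fault inside such a block equals a product of $Z$ faults just after it.

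To prove the proposition, let $\chi_Q(R)=\pm1$ be the sign with which the Pauli operators $Q$ and $R$ commute. Expanding in the Pauli basis gives
\begin{equation}
f(x)=4^{-n}\sum_{Q,Q'}\tau(Q'UQU^\dagger)^2\,\chi_{Q'}(L(x))\,\chi_Q(R(x)).
\end{equation}
Thus $f(x)=\sum_Sw_S\prod_{j\in S}(-1)^{x_j}$ with $w_S\ge0$, where $S$ runs over sets of locations. It follows that $F=\sum_Sw_S\,\E_\Sigma\prod_{j\in S}\cos2\theta_j$. Let $\Sigma_S$ be the principal submatrix on $S$, and let $\xi$ be a vector of independent uniform signs. By Jensen's inequality,
\begin{equation}
\E_\Sigma\prod_{j\in S}\cos2\theta_j=\E_\xi\,e^{-2\xi^T\Sigma_S\xi}\ge e^{-2\tr\Sigma_S},
\end{equation}
with equality at $\Smin$. This proves the exact bound.

In the resummed model, $\tilde F=\sum_Sw_S\det(1+4\Sigma_S)^{-1/2}$. As in Ref.~\cite{Brillant}, each determinant lies between $1+4\tr\Sigma_S$ and $\prod_{j\in S}(1+4\sigma_j^2)$. These values are attained at $\Smax$ and $\Smin$, respectively.

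\section{Circuits harmed by correlations}
\label{sec:counter}

We now give three single-qubit counterexamples, all in the exact model. By a choice of gates, the propagated faults $P_j$ can be given any sequence of axes on the Bloch sphere.

\subsection{Optimality of the threshold}

Suppose that only $\theta_1$ and $\theta_2$ are correlated and that all variances equal $\sigma^2$. Let $f_{x_1x_2}$ be $f$ averaged over all other faults. Equation~\eqref{eq:G} gives
\begin{equation}
F(\Sigma)-F(\Smin)=\tfrac14e^{-4\sigma^2}\big[\cosh(4\Sigma_{12})-1\big]\Delta,
\end{equation}
where $\Delta=f_{00}-f_{01}-f_{10}+f_{11}$.

First take five successive positions with axes $X,H,Z,H,X$, where $H=(X+Z)/\sqrt2$. The first and third carry the Gaussian noise. The background noise puts faults at all of the other three with probability $q$, and otherwise does nothing. The error operator is $X^{1+x_1+x_2}$ in the first case and $Z^{x_2}X^{x_1}$ in the second, so $\Delta=1-3q$. For every $q>1/3$ we obtain $F(\Smax)<F(\Smin)$, which violates both bounds. As $\sigma\to0$, both $F(\Smin)$ and $F_*$ tend to $1-q$. The constant $2/3$ in $F_c$ therefore cannot be lowered in either part of Theorem~\ref{thm:main}.

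A threshold is also needed without background noise. Take two locations whose axes have inner product $\kappa$, followed by $L$ independent locations whose common axis bisects the first two. An odd number of these later faults occurs with probability $q=(1-e^{-2L\sigma^2})/2$. The values $(f_{00},f_{01},f_{10},f_{11})$ are $(1,0,0,\kappa^2)$ given an even number, and $(0,\frac{1+\kappa}2,\frac{1+\kappa}2,0)$ given an odd number. Hence
\begin{equation}
\Delta=(1-q)(1+\kappa^2)-q(1+\kappa).
\end{equation}
For $\kappa=\sqrt2-1$, this is negative whenever
\begin{equation}
1-q<\frac{1+\sqrt2}{3+\sqrt2}=0.546\ldots
\end{equation}
As $\sigma\to0$ at fixed $L\sigma^2$, we again have $F(\Smin)\to1-q$. Correlations can thus be harmful at fidelities arbitrarily close to this value.

\subsection{Stationary noise in a Clifford+$T$ circuit}

The last example uses the covariance simulated in Ref.~\cite{Brillant}, $\Sigma_{ij}=\sigma^2e^{-|i-j|t_g/\tau_c}$, with gate time $t_g$, correlation time $\tau_c$ and any $\sigma>0$. Let $W=e^{-i\pi Y/8}$, which equals a $T$ gate up to Clifford gates. Take four blocks of $L$, $2$, $L$ and $L$ noisy idle steps, separated by the gates $W$, $W$ and $W^\dagger$. The propagated axes $v_1,\dots,v_4$ are coplanar, at angles $0$, $\pi/4$, $\pi/2$ and $\pi/4$.

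Block $b$ acts on the Bloch vector as $M_b=\mu_b+(1-\mu_b)v_bv_b^T$, where $\mu_b$ is the product of $\cos2\theta_j$ over the block. The fidelity is $F=[1+\E_\Sigma\tr(M_4M_3M_2M_1)]/4$, which is the average of a multilinear function of the $\mu_b\in[-1,1]$. For the three long blocks, H\"older's inequality gives $\E_\Sigma|\mu_b|\le\E|\cos2\theta_1|^L\to0$, uniformly in $\tau_c$. Setting these three $\mu_b$ to zero leaves the trace $(1-\mu_2)/4$. Therefore
\begin{equation}
\lim_{L\to\infty}F=\frac{5-e^{-4\sigma^2}\cosh\!\big(4\sigma^2e^{-t_g/\tau_c}\big)}{16}.
\end{equation}
This limit is strictly \emph{decreasing} in $\tau_c$. For all sufficiently large $L$, quasistatic noise is thus worse than white noise.

The mechanism is that of a polarizer inserted between two crossed polarizers. Blocks 1 and 3 have orthogonal axes, so a Bloch vector survives both only because of the dephasing in block 2. Correlations weaken that dephasing, and with it the fidelity.

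\section{Discussion}
\label{sec:disc}

We have shown that the benefit of Gaussian noise correlations in twirled circuits requires neither Clifford gates nor a weak-noise approximation. If an independent-error model predicts a process fidelity above $2/3+150\sigma_*^2$, its prediction is a rigorous lower bound for every covariance matrix with the same variances. The examples of Sec.~\ref{sec:counter} show that no such guarantee holds for all circuits at all fidelities.

Several questions remain. Our proof that $2/3$ is optimal uses background noise. For purely Gaussian noise with small angles, we have only located the optimal threshold for the lower bound between $0.546$ and $2/3$. The coefficient $150$ has not been optimized, and Proposition~\ref{prop:shallow} is proved only in the resummed model. We have not treated the finite-duration gates or quantum baths considered in Ref.~\cite{Brillant}. Finally, Eq.~\eqref{eq:bessel} can fail for a fixed input state or for an error-corrected qubit, since a single fault may then be harmless. Theorem~\ref{thm:main} makes no claim about those fidelities.

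\appendix

\section{Error of the weak-noise approximation}
\label{app}

Here we prove Eqs.~\eqref{eq:err1} and \eqref{eq:err2}. As functions of $u=\theta^2$, the probabilities $p$ and $\tilde p$ have derivatives $p'=\sin(2\sqrt u)/(2\sqrt u)$ and $\tilde p'=e^{-2u}$. Both derivatives lie in $[1-2u,1]$ and have modulus at most 1. Consequently,
\begin{equation}
0\le p,\tilde p\le u,\quad|p'-\tilde p'|\le2u,\quad|p-\tilde p|\le u^2 .
\label{eq:elem}
\end{equation}

\subsection{Lower bound}

Call $H(\theta)$ a \emph{hybrid} if it has the form of Eq.~\eqref{eq:G}, with $f$ replaced by any real function of modulus at most 1, and with either $p$ or $\tilde p$ used at each location.

\begin{lemma}
\label{lem}
Let $H$ be a hybrid in the variables other than $\theta_j$. For every $\Sigma$ and every square-integrable $h(\theta_j)$,
\begin{equation}
|\Cov_\Sigma(h,H)|\le\frac{15}{2}\,\frac{(\E h^2)^{1/2}}{\sigma_j^2}\sum_{i\ne j}\Sigma_{ij}^2 .
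\end{equation}
\end{lemma}

To prove this, let $\zeta=\theta_j/\sigma_j$. For $i\ne j$, write $\theta_i=\beta_i\zeta+\theta_i^\perp$, where $\beta_i=\Sigma_{ij}/\sigma_j$ and $\theta^\perp$ is independent of $\zeta$. By the Cauchy--Schwarz inequality, it suffices to show that the variance $V$ of $\E[H|\zeta]$ is at most $(15/2)^2|\beta|^4$. This is immediate if $\beta=0$. It also holds if $|\beta|^2>1/5$, because $V\le1$.

In the remaining case, consider the even entire function
\begin{equation}
\psi(z)=\E_\Sigma H(\theta+z\beta)=\sum_r\psi_rz^r .
\end{equation}
For complex $w$ with imaginary part $y$,
\begin{align}
|p(w)|+|1-p(w)|&=\cosh2y\le e^{2y^2},\\
|\tilde p(w)|+|1-\tilde p(w)|&\le|e^{-w^2}|\,e^{|w|^2}=e^{2y^2}.
\end{align}
The second line uses $\tilde p=e^{-w^2}\sinh w^2$ and $1-\tilde p=e^{-w^2}\cosh w^2$. It follows that $|\psi(z)|\le\exp[2|\beta|^2(\operatorname{Im}z)^2]$.

For real $z$, shifting $\zeta$ gives $\psi(z)=\E[He^{z\zeta-z^2/2}]$. The $\psi_r$ are therefore the coefficients of $\E[H|\zeta]$ in the monic Hermite polynomials. Since $\psi_1=0$, we have $V=\sum_{r\ge2}r!\,\psi_r^2$. Set $\rho^2=1/(5|\beta|^2)\ge1$. Orthogonality of monomials under the complex Gaussian weight \cite{Bargmann} yields
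\begin{equation}
\begin{split}
\rho^4V&\le\sum_rr!\,\psi_r^2\rho^{2r}=\int\frac{d^2z}{\pi}\,e^{-|z|^2}|\psi(\rho z)|^2\\
&\le(1-4\rho^2|\beta|^2)^{-1/2}=\sqrt5 .
\end{split}
\end{equation}
Hence $V\le25\sqrt5\,|\beta|^4\le(15/2)^2|\beta|^4$, which proves the lemma.

Now replace $p$ by $\tilde p$ at one location at a time. This gives $D=\sum_jd_jH_j$, where $d_j=p(\theta_j)-\tilde p(\theta_j)$. Each $H_j$ is a hybrid in the other variables, built from $f(x+e_j)-f(x)$ with $x_j=0$. Therefore
\begin{multline}
\E_\Sigma D-\E_{\Smin}D=\sum_j\Cov_\Sigma(d_j,H_j)\\
+\sum_j(\E d_j)\,(\E_\Sigma H_j-\E_{\Smin}H_j).
\end{multline}
Since $\E d_j^2\le105\sigma_j^8$, Lemma~\ref{lem} bounds the modulus of the first sum by $\frac{15}2\sqrt{105}\,\sigma_*^2C\le77\sigma_*^2C$.

For the second sum, replace $\theta_1,\theta_2,\dots$ in turn by independent copies. Step $i\ne j$ changes $\E H_j$ by the covariance of $p(\theta_i)$ or $\tilde p(\theta_i)$ with twice a hybrid. At that step $\theta_i$ is correlated only with later variables. By Lemma~\ref{lem} and $\E\theta_i^4=3\sigma_i^4$, the change is at most $15\sqrt3\sum_{k>i}\Sigma_{ik}^2$. Summing over $i$ gives $|\E_\Sigma H_j-\E_{\Smin}H_j|\le13C$. Finally, $\sum_j|\E d_j|\le3\sigma_*^2\epsilon$, and Eq.~\eqref{eq:err1} follows.

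\subsection{Upper bound}

Regard $D$ as a function of $u_j=\theta_j^2$. Equation~\eqref{eq:G} is multilinear in the fault probabilities. Because $0\le f\le1$, its mixed second and third derivatives with respect to them are bounded in modulus by 2 and 4. For $i\ne j$, Eq.~\eqref{eq:elem} then gives
\begin{equation}
|\partial_{u_i}\partial_{u_j}D|\le4(u_i+u_j)+4\sum_{k\ne i,j}u_k^2
\le\partial_{u_i}\partial_{u_j}\Psi .
\end{equation}
Here
\begin{equation}
\Psi=2\sum_{k,i}u_k^2u_i+2\sum_{k,i,j}u_k^2u_iu_j ,
\end{equation}
and the sums run over ordered tuples of distinct indices.

We use the rearrangement inequality of Lorentz \cite{Lorentz,Tchen}. If a smooth function has nonnegative mixed second derivatives, then its expectation at fixed marginals is largest when all variables are nondecreasing functions of one random variable. Integrability is automatic here, since our functions grow polynomially. Under $\Smax$ we have $u_j=\sigma_j^2\zeta^2$ for a single standard Gaussian $\zeta$. Applying the inequality to $\Psi+D$ and $\Psi-D$ gives
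\begin{equation}
|\E_{\Smax}D-\E_\Sigma D|\le\E_{\Smax}\Psi-\E_\Sigma\Psi .
\label{eq:lorentz}
\end{equation}

Let $\rho_{ij}=\Sigma_{ij}/(\sigma_i\sigma_j)$ and $\eta_{ij}=1-\rho_{ij}^2$, so that $C'=\sum_{i\ne j}\sigma_i^2\sigma_j^2\eta_{ij}$. Wick's theorem gives $\E_\Sigma u_k^2u_i=\sigma_k^4\sigma_i^2(3+12\rho_{ki}^2)$. The first sum in $\Psi$ therefore contributes at most $24\sigma_*^2C'$ to the right side of Eq.~\eqref{eq:lorentz}. For the second sum,
\begin{multline}
\frac{\E_\Sigma u_k^2u_iu_j}{\sigma_k^4\sigma_i^2\sigma_j^2}
=3+12\rho_{ki}^2+12\rho_{kj}^2+6\rho_{ij}^2\\
+24\rho_{ki}^2\rho_{kj}^2+48\rho_{ki}\rho_{kj}\rho_{ij}.
\label{eq:wick}
\end{multline}
We have $1-\rho_{ki}^2\rho_{kj}^2\le\eta_{ki}+\eta_{kj}$. Nonnegativity of the determinant of the $3\times3$ correlation matrix gives
\begin{equation}
2(1-\rho_{ki}\rho_{kj}\rho_{ij})\le\eta_{ki}+\eta_{kj}+\eta_{ij}.
\end{equation}
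Thus Eq.~\eqref{eq:wick} falls short of its value $105$ at $\Smax$ by at most $60\eta_{ki}+60\eta_{kj}+30\eta_{ij}$. The second sum in $\Psi$ contributes at most $300\epsilon\sigma_*^2C'$, which proves Eq.~\eqref{eq:err2}.

\begin{thebibliography}{99}
\bibitem{WE} J.~J. Wallman and J. Emerson, Phys. Rev. A \textbf{94}, 052325 (2016).
\bibitem{Hashim} A. Hashim \emph{et al.}, Phys. Rev. X \textbf{11}, 041039 (2021).
\bibitem{Winick} A. Winick \emph{et al.}, Concepts and conditions for error suppression through randomized compiling, arXiv:2212.07500.
\bibitem{Kam} J.~F. Kam, A. Southwell, S. Gicev, M. Usman, and K. Modi, Spatiotemporal Pauli processes: Quantum combs for modeling correlated noise in quantum error correction, arXiv:2603.05474.
\bibitem{Brillant} A. Brillant, R.~N. Rajmohan, P. Groszkowski, A. Seif, J. Koch, and A. Clerk, Noise correlations as a resource in Pauli-twirled circuits, arXiv:2603.12054.
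\bibitem{KB} J. Kattem\"olle and G. Burkard, Phys. Rev. A \textbf{107}, 042426 (2023).
\bibitem{Rajmohan} R.~N. Rajmohan, A. Brillant, P. Groszkowski, A. Seif, J. Koch, and A. Clerk, Correlated coherent errors in stabilizer codes: A general cumulant framework and interference-based error suppression, arXiv:2607.22503.
\bibitem{Merkel} S. Merkel \emph{et al.}, When Clifford benchmarks are sufficient; estimating application performance with scalable proxy circuits, arXiv:2503.05943.
\bibitem{Martiel} S. Martiel \emph{et al.}, Sampling hard circuits with verifiably high fidelity, arXiv:2607.25941.
\bibitem{Macchi} O. Macchi, Adv. Appl. Probab. \textbf{7}, 83 (1975).
\bibitem{BY} B. B{\l}aszczyszyn and D. Yogeshwaran, Clustering, percolation and directionally convex ordering of point processes, arXiv:1105.4293.
\bibitem{Frenkel} P.~E. Frenkel, Math. Res. Lett. \textbf{15}, 351 (2008).
\bibitem{GPI} F. Ouimet and D. Greaves, A proof of the strong Gaussian product inequality conjecture, arXiv:2609.20234.
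\bibitem{Nielsen} M.~A. Nielsen, Phys. Lett. A \textbf{303}, 249 (2002).
\bibitem{MOA} A.~W. Marshall, I. Olkin, and B.~C. Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed. (Springer, 2011).
\bibitem{KP} R. Koteck\'y and D. Preiss, Commun. Math. Phys. \textbf{103}, 491 (1986).
\bibitem{Bargmann} V. Bargmann, Commun. Pure Appl. Math. \textbf{14}, 187 (1961).
\bibitem{Lorentz} G.~G. Lorentz, Am. Math. Monthly \textbf{60}, 176 (1953).
\bibitem{Tchen} A.~H. Tchen, Ann. Probab. \textbf{8}, 814 (1980).
\end{thebibliography}

\end{document}
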